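\documentclass[11pt,twoside]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\BR}{{\bf R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\title[Nowhere flat $C^1$ almost-Grassmannian structures]{Nowhere flat $C^1$ almost-Grassmannian structures with a strongly essential flow: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\v{C}ap and Melnick showed that a $(2,n)$-almost-Grassmannian structure of class $C^1$ can admit a strongly essential flow without being flat on any open set accumulating at the higher-order fixed point. We give a short, elementary proof of their theorem. The flat structure is deformed by the tensor product of the generator of the flow with an invariant one-form, and flatness is ruled out by differentiating this one-form. The resulting structures are defined on the whole Grassmannian.
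\end{abstract}

\maketitle

\section{Introduction}

Almost-Grassmannian structures are curved geometries modeled on the Grassmannian $\Gr(2,n)$ of $2$-planes in $\BR^{n+2}$, whose tangent space at a plane $W$ factors as $W^*\otimes(\BR^{n+2}/W)$. A \emph{$(2,n)$-almost-Grassmannian structure} on a $2n$-manifold $M$ is given by vector bundles $\E$ and $\F$ of ranks $2$ and $n$, an isomorphism $\theta:TM\to\E^*\otimes\F$, and a trivialization $\nu$ of $\Lambda^2\E\otimes\Lambda^n\F$. The tangent vectors that $\theta$ maps to tensors of rank one form its \emph{Segre cones}. Like projective and conformal structures, these are irreducible parabolic geometries (see \cite{cs}).

A nontrivial flow of automorphisms is \emph{strongly essential} if it fixes a point $x_0$ and acts trivially on the tangent space there. One then calls $x_0$ a \emph{higher-order fixed point}. For smooth structures, such a flow tends to force \emph{flatness}, that is, local equivalence with the homogeneous model.

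\begin{itemize}
\item Projective structures are flat near $x_0$, by Nagano and Ochiai \cite{no}. So are almost c-projective and almost quaternionic structures, by Melnick and Neusser \cite{mn}. Erickson \cite{erickson} has made the last two results global.
\item Semi-Riemannian conformal structures are flat on an open set having $x_0$ in its closure, by Frances and Melnick \cite{fm}. An example of Frances \cite{frances} shows that this set need not contain $x_0$.
\item The same conclusion holds for $(2,n)$-almost-Grassmannian structures \cite[Thm 1.3]{mn}, improving on \cite{cm13}.
\end{itemize}

\v{C}ap and Melnick \cite[Thm 1.1]{cm} proved that the last result fails for structures of class $C^1$. They compute the action of the flow on $\E$, $\F$ and their duals, and assemble an invariant deformation from eigen-sections of these four bundles. To exclude flatness, they decompose the module of torsion tensors and extract a nonzero component of the harmonic torsion from a bracket of deformed frame fields.

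\subsection{The examples and the method}

We prove their theorem in the following form.

\begin{theorem}\label{main.thm}
Fix $n\geq 3$ and a point $x_0$ of $\Gr(2,n)$. One can find a strongly essential flow $\{z^t\}<\Aut\Gr(2,n)$ having $x_0$ as a higher-order fixed point, and $C^1$ almost-Grassmannian structures $\theta_c$ of type $(2,n)$ on all of $\Gr(2,n)$, indexed by $c\in\BR^{n-1}\setminus\{0\}$, such that:
\begin{itemize}
\item every $z^t$ is an automorphism of every $\theta_c$;
\item no $\theta_c$ is flat on any nonempty open set;
\item different values of $c$ give different fields of Segre cones.
\end{itemize}
\end{theorem}

The statement in \cite{cm} asks for such a family on some dense open neighborhood $U$ of $x_0$, with flatness excluded on the open sets whose closure contains $x_0$. Here $U=\Gr(2,n)$, so the manifold is compact and the flow is complete.

The proof uses no outside results. We deform the flat structure by $\Id+\xi\otimes\alpha$, where $\xi$ generates the flow and $\alpha$ is a one-form built from Pl\"ucker coordinates that the flow does not change. Invariance is then automatic, and $C^1$ regularity is a count of orders of vanishing. In a dense affine chart the flow is a translation, and the deformation just adds $\alpha$ to one entry of the flat coframe. Non-flatness is read off from $d\alpha$.

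The examples are close relatives of those in \cite{cm}. The flow is the same, and so is the numerator of the deformation tensor once it is rewritten as $\xi$ times a one-form. The device of dividing by a sum of squares to get a $C^1$ tensor is also theirs. What is new is this rewriting, the passage to the translation chart, and a different denominator, which makes the examples global and shortens the last computation (see Remark \ref{rem.compare}). Adding a square-zero term along a translation field is analogous to the Kerr--Schild ansatz \cite{ks} in Lorentzian geometry.

\section{Background}

\subsection{The homogeneous model and its affine charts}\label{sec.model}

On $\Gr(2,n)$, let $\E$ be the tautological bundle and $\F=\BR^{n+2}/\E$. Let $\theta$ be the canonical isomorphism, and let $\nu$ be given by the determinant. The group $\SL(n+2,\BR)$ acts on $\E$ and $\F$, preserving $\theta$ and $\nu$.

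Write $e_0,\dots,e_{n+1}$ for the standard basis of $\BR^{n+2}$. A plane with basis $(u,v)$ has Pl\"ucker coordinates
$$p_{ij}=u_iv_j-u_jv_i\qquad(0\leq i,j\leq n+1).$$
A change of basis multiplies all of them by the same factor. On the dense open set $U_{kl}=\{p_{kl}\neq0\}$ we always use the unique basis with
$$(u_k,v_k)=(1,0),\qquad (u_l,v_l)=(0,1).$$
The remaining $u_i,v_i$ are affine coordinates on $U_{kl}$. Frame $\E$ by $(u,v)$, and $\F$ by the classes of the $e_i$ with $i\neq k,l$. Then $\theta$ is the $n\times2$ matrix of one-forms with rows $(du_i,dv_i)$, $i\neq k,l$.

\subsection{Regularity, automorphisms and flatness}

As in \cite{cm}, a structure is $C^1$ if $\theta$ is $C^1$ and the other data are at least $C^2$. We will change only $\theta$, keeping the bundles $\E,\F$ and the trivialization $\nu$ of the model. An \emph{isomorphism} of $C^1$ structures is a $C^2$ diffeomorphism, together with lifts to $\E$ and $\F$ that intertwine the isomorphisms $\theta$ and the trivializations $\nu$. A structure is \emph{flat} on an open set if each point of that set has a neighborhood isomorphic to an open subset of the model.

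\subsection{An obstruction to flatness}

The following lemma detects one component of the classical torsion of the structure (compare \cite{ag} and \cite[Lemma 2.3]{cm}).

\begin{lemma}\label{lem.flat}
Write a $C^1$ structure $\theta$, in local frames of $\E$ and $\F$, as an $n\times2$ matrix of one-forms. Let $\eta$ be its top left entry, and let $D\subset TM$ be the common kernel of the entries of its first row and first column. If $\theta$ is flat, then $d\eta(X,Y)=0$ for all $X,Y\in D$.
\end{lemma}

\begin{proof}
Compose a local isomorphism to the model with an affine chart. This gives a $C^2$ map $H$ into the $n\times2$ matrices such that $\theta=B\,dH\,A$, where $A$ and $B$ take values in invertible matrices. The products $B_{ij}A_{kl}$ are $C^1$, because $\theta$ and $dH$ are $C^1$ coframes. After locally rescaling $A$ and $B$ so that one entry of $A$ equals $1$, both are therefore $C^1$. Now
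$$d\theta=(dB\,B^{-1})\wedge\theta-\theta\wedge(A^{-1}dA).$$
Each term in the top left entry of the right side has a factor from the first column or the first row of $\theta$.
\end{proof}

\section{The strongly essential flow in Pl\"ucker coordinates}

Since $\SL(n+2,\BR)$ is transitive, we may take $x_0=\langle e_0,e_2\rangle$. Define $z^t\in\SL(n+2,\BR)$ by
$$z^t(w)=w+t\,w_1e_0,$$
and let $\xi$ be the vector field on $\Gr(2,n)$ generating this flow. Replacing $(u,v)$ by $(z^tu,z^tv)$ adds $tp_{1j}$ to $p_{0j}$ for $j\geq1$, and leaves $p_{ij}$ unchanged for $i,j\geq1$. As $p_{11}=0$, it leaves every term of
$$q=p_{01}^2+\sum_{1\leq i<j}p_{ij}^2$$
unchanged. Let $S\subset\Gr(2,n)$ be the invariant closed set $\{q=0\}$.

\subsection{A chart in which the flow is a translation}

On $U_{12}$ the coordinates are $u_i,v_i$ with $i=0,3,\dots,n+1$. Here $z^tu=u+te_0$ and $z^tv=v$, so
\begin{equation}\label{eq.translation}
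\xi=\partial_{u_0}.
\end{equation}
Moreover $p_{12}=1$, $p_{01}=-v_0$, and $p_{1j}=v_j$, $p_{2j}=-u_j$ for $j\geq3$. Hence
\begin{equation}\label{eq.q}
q=1+v_0^2+\sum_{j\geq3}(u_j^2+v_j^2)+\sum_{3\leq i<j}(u_iv_j-u_jv_i)^2 .
\end{equation}

\subsection{Charts around the higher-order fixed points}\label{sec.fixed}

At each point of $S$, some $p_{0k}$ with $k\geq2$ is nonzero, so the charts $U_{0k}$, $k\geq2$, cover $S$. In such a chart, the normalized basis of the image of a plane under $z^t$ is $u'=z^tu/(1+tu_1)$, $v'=z^tv-tv_1u'$. Thus, for $i\neq0,k$ and $1+tu_1\neq0$,
\begin{equation}\label{eq.flow}
u_i'=\frac{u_i}{1+tu_1},\qquad v_i'=v_i-\frac{t\,v_1u_i}{1+tu_1}.
\end{equation}
This map fixes the origin, and its derivative there is the identity. The origin of $U_{02}$ is $x_0$, and the flow is nontrivial by \eqref{eq.translation}. So $\{z^t\}$ is strongly essential, with $x_0$ as a higher-order fixed point. Differentiating \eqref{eq.flow} in $t$ gives
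\begin{equation}\label{eq.xi}
\xi=-\sum_{i\neq0,k}u_i\,(u_1\partial_{u_i}+v_1\partial_{v_i})\qquad\text{on }U_{0k}.
\end{equation}

\section{An invariant deformation that is nowhere flat}

\subsection{The invariant endomorphism}

For $c=(c_3,\dots,c_{n+1})\in\BR^{n-1}$, set
$$\omega=\sum_{j\geq3}c_j\,(p_{12}\,dp_{1j}-p_{1j}\,dp_{12}),\qquad \alpha=\frac{\omega}{q},$$
where the $p_{ij}$ are computed from any smooth local frame $(u,v)$ of $\E$. Multiplying all $p_{ij}$ by a function $f$ multiplies both $\omega$ and $q$ by $f^2$. Thus $\alpha$ is a well-defined smooth one-form on $\Gr(2,n)\setminus S$. It is $z^t$-invariant, because it involves only Pl\"ucker coordinates that $z^t$ leaves unchanged. On $U_{12}$ it is simply
\begin{equation}\label{eq.alpha}
\alpha=\frac1q\sum_{j\geq3}c_j\,dv_j .
\end{equation}
By \eqref{eq.translation} and density of $U_{12}$, we have $\alpha(\xi)=0$. Define a section $\Phi$ of $\End T\Gr(2,n)$ by
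$$\Phi=\xi\otimes\alpha\ \text{ off }S,\qquad \Phi=0\ \text{ on }S.$$

\begin{proposition}\label{main.prop}
The map $\theta_c=\theta\circ(\Id+\Phi)$ is a $C^1$ almost-Grassmannian structure on $\Gr(2,n)$, preserved by $\{z^t\}$. If $n\geq3$ and $c\neq0$, it is flat on no nonempty open set. Its Segre cones determine $c$.
\end{proposition}

Theorem \ref{main.thm} follows from this proposition and Section \ref{sec.fixed}.

Since $\alpha(\xi)=0$, we have $\Phi^2=0$, so $\Id+\Phi$ is invertible. Since $\xi$, $\alpha$ and $S$ are invariant, the derivative of $z^t$ commutes with $\Id+\Phi$. Hence $z^t$, with its standard lifts to $\E$ and $\F$, preserves $\theta_c$ just as it preserves $\theta$. The next two subsections prove the remaining claims.

\subsection{Regularity along $S$}

As $\Phi$ is smooth off $S$, it suffices to work in a chart $U_{0k}$, $k\geq2$. Let $I$ be the ideal of polynomials in the coordinates generated by $v_1,u_1,\dots,u_{n+1}$ (recall that $u_k=0$), and put
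$$r^2=v_1^2+u_1^2+\dots+u_{n+1}^2 .$$
Elements of $I^m$ are $O(r^m)$, locally uniformly, and their partial derivatives lie in $I^{m-1}$. We make three observations.
\begin{itemize}
\item All the Pl\"ucker coordinates occurring in $q$ lie in $I$, and they include $p_{01}=v_1$ and $p_{ik}=u_i$ for $i\geq1$. So $q\in I^2$ and $q\geq r^2$. In particular, $S\cap U_{0k}$ is the linear subspace $\{r=0\}$.
\item The coefficients of $\xi$ lie in $I^2$, by \eqref{eq.xi}.
\item The coefficients of $\omega$ lie in $I^2$. Indeed, for $j\geq2$ we have $p_{1j}\equiv u_1v_j$ modulo $I^2$ and $dp_{1j}\equiv v_j\,du_1$ modulo $I$. So $p_{12}\,dp_{1j}$ and $p_{1j}\,dp_{12}$ are both congruent to $u_1v_2v_j\,du_1$ modulo $I^2$.
\end{itemize}
Off $S$, each coefficient of $\Phi$ therefore has the form $f/q$ with $f\in I^4$, and
$$\frac fq=O(r^2),\qquad d\Bigl(\frac fq\Bigr)=\frac{q\,df-f\,dq}{q^2}=O(r).$$
The first estimate shows that $\Phi$ is differentiable, with derivative zero, at the points of $S$. The second shows that its derivative is continuous there. Thus $\theta_c$ is $C^1$.

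\subsection{Calculation of the obstruction}

On $U_{12}$, by \eqref{eq.translation},
$$\theta_c=\begin{pmatrix}du_0+\alpha&dv_0\\ du_3&dv_3\\ \vdots&\vdots\\ du_{n+1}&dv_{n+1}\end{pmatrix}.$$
In the notation of Lemma \ref{lem.flat}, $\eta=du_0+\alpha$, and $D$ is spanned by the fields
$$X_j=\partial_{v_j}-\frac{c_j}{q}\,\partial_{u_0}\qquad(3\leq j\leq n+1).$$
By \eqref{eq.alpha}, $d\eta=-q^{-2}\,dq\wedge\sum_jc_j\,dv_j$. Since $q$ does not depend on $u_0$,
\begin{equation}\label{eq.obstruction}
q^2\,d\eta(X_i,X_j)=c_i\,\partial_{v_j}q-c_j\,\partial_{v_i}q .
\end{equation}
Suppose $c\neq0$. Choose $i$ with $c_i\neq0$, and any $j\neq i$ in $\{3,\dots,n+1\}$; this is where $n\geq3$ is used. The right side of \eqref{eq.obstruction} is a polynomial. By \eqref{eq.q}, it restricts to $2(c_iv_j-c_jv_i)$ on $\{u_3=\dots=u_{n+1}=0\}$, so it is not the zero polynomial. It is therefore nonzero on a dense open subset of $U_{12}$, which is also dense in $\Gr(2,n)$. By Lemma \ref{lem.flat}, $\theta_c$ is flat on no nonempty open set.

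Finally, the only nonzero entry of $\theta_c(X_j)$ is a $1$ in the second column, below the first row, so $X_j$ lies in the Segre cone of $\theta_c$. For another parameter $c'$, the matrix $\theta_{c'}(X_j)$ has in addition the top left entry $(c'_j-c_j)/q$. It has rank one only if $c_j'=c_j$. This completes the proof of Proposition \ref{main.prop}, and of Theorem \ref{main.thm}.\qed

\begin{remark}\label{rem.compare}
The examples of \cite[Sec 4.2]{cm} are defined on the chart $U_{02}$, where the flow acts only locally. In our notation their endomorphism is $-\xi\otimes\omega/q_0$, with $q_0=p_{01}^2+\sum_{i\geq1}p_{i2}^2$. Up to the sign of $c$, they are thus given on $U_{02}\cap U_{12}$ by the matrix above, with $q$ replaced by $q_0=1+v_0^2+\sum_{j\geq3}u_j^2$. The expression \eqref{eq.obstruction} then vanishes, but Lemma \ref{lem.flat} still applies after a change of frame. With $i,j$ as before, add the row $(du_j,dv_j)$ to the first row. Then $X_i$ and $X_j-\partial_{v_0}$ lie in $D$, and $d\eta$ takes the value $-2c_iv_0/q_0^2$ on this pair. So the same argument shows that the original examples are nowhere flat.
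\end{remark}

\end{document}
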